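\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\hole}{[\ ]}
\newcommand{\AG}{\mathbf{AG}\,}
\newcommand{\true}{\mathrm{true}}
\newcommand{\false}{\mathrm{false}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CSub}{\mathit{CSub}}
\newcommand{\can}{\hat\kappa_\varphi}

\title{Validity of contextual formulas:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laws such as $\mu X.c[X]\equiv c[\mu X.c[X]]$ contain a variable $c$ that ranges over \emph{contexts}, that is, formulas with holes. The main theorem of Esparza and Rubio (CONCUR 2024) says that a formula of the modal $\mu$-calculus is valid for all contexts as soon as it is valid for one \emph{canonical context}. Their particular context can fail when a fixpoint variable occurs free in the argument of a context variable, as in $\nu X.c[X]$, and so can their polynomial reduction to ordinary validity. When all arguments are closed, which covers propositional logic, CTL and LTL, we prove both of their constructions correct in a few lines. For arbitrary formulas we give a new canonical context with a short, self-contained proof. It rests on the observation that each occurrence of a context variable matters only on one descending chain of sets. We deduce a quadratic reduction to ordinary validity, and hence \textsc{exptime}-completeness.
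\end{abstract}

\section{Introduction}

Fixpoint laws are usually stated for an unspecified surrounding formula. Two examples from the modal $\mu$-calculus are the unfolding rule and the rolling rule,
\[
\mu X.c[X]\equiv c[\mu X.c[X]]
\qquad\text{and}\qquad
\mu X.c[d[X]]\equiv c[\mu Y.d[c[Y]]].
\]
Here $c$ and $d$ are \emph{context variables}. They stand for formulas with holes, and $c[\psi]$ is obtained by putting the \emph{argument} $\psi$ into the holes. An instantiation $\sigma$ of the context variables turns such a \emph{contextual formula} $\varphi$ into an ordinary formula $\sigma(\varphi)$. One calls $\varphi$ valid if every $\sigma(\varphi)$ is valid, and satisfiable if some $\sigma(\varphi)$ is satisfiable.

Esparza and Rubio~\cite{ER} introduced the corresponding decision problems. Their main theorem is that one can compute from $\varphi$ a single \emph{canonical} instantiation that decides both. Their second theorem is a polynomial reduction to ordinary validity. The proofs go through two substitution lemmas, fixpoint valuations and fixpoint substitutions. They reach CTL and LTL by translation into the $\mu$-calculus. We know of no other proof.

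The specific instantiation $\kappa_\varphi$ and formula $\varphi_e$ defined in~\cite[Sections 4.2 and 4.3]{ER} do not work for all formulas. For $\varphi=\nu X.c[X]$ the instance $\kappa_\varphi(\varphi)$ is valid although $\varphi$ is not (Example~\ref{ex:one}), and $\varphi_e$ fails on a similar formula (Example~\ref{ex:two}). So the two theorems cannot be proved with these definitions. We prove them with the original definitions when all arguments are closed (Theorem~\ref{thm:closed}), and with new definitions for all formulas, as follows.

\subparagraph{First result.}
Every contextual formula $\varphi$ of the $\mu$-calculus has an explicit instantiation $\can$, of linear size, such that $\varphi$ is valid (satisfiable) iff $\can(\varphi)$ is valid (satisfiable). This is Theorem~\ref{thm:main}. The instantiation depends only on how often each context variable occurs in $\varphi$.

The context of~\cite{ER} imitates a given context on one set of states per argument. This is too little when the argument changes during a fixpoint iteration. We show that one descending \emph{chain} of sets per argument is enough. On a chain, the behaviour of a context at a state $s$ is again described by one set, namely the greatest member on which the context is false at $s$. The canonical context reads this set from extra labels on copies of the states reachable from $s$.

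\subparagraph{Second result.}
Validity of $\varphi$ reduces to validity of an ordinary formula with $O(|\varphi|^2)$ symbols (Theorem~\ref{thm:poly}). We obtain this from the first result by merging the holes of the canonical context into one. It follows that the contextual problems are \textsc{exptime}-complete.

\medskip
Both proofs use only the elementary properties of fixpoints and of the semantics recalled in Section~\ref{sec:prelim}. Several of the ideas have precedents. Reading $c$ as a monotone operator gives the monotone $\mu$-calculus~\cite{ESV}, and storing sets in auxiliary states is familiar from simulations of monotone modalities by relational ones~\cite{KW}. Making one choice per state and subformula is the theme of the choice functions of Streett and Emerson~\cite{SE}, of memoryless determinacy~\cite{EJ}, and of Arnold's selection property~\cite{Arnold}. Our chain lemma is a relative of these results, proved directly. Its proof starts each fixpoint iteration where the previous one stopped, an idea due to Emerson and Lei~\cite{EL}.

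\subparagraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:closed} treats closed arguments and gives the two counterexamples. Section~\ref{sec:mu} proves the general results, without relying on Section~\ref{sec:closed}. Section~\ref{sec:concl} concludes.

\section{The contextual $\mu$-calculus}\label{sec:prelim}

\subparagraph{The modal $\mu$-calculus.}
\emph{Ordinary formulas} are built from $\true$, $\false$, atomic propositions $p$ and variables $X$ with $\neg,\wedge,\vee,\Diamond,\Box,\mu X$ and $\nu X$. An even number of negations must separate each bound variable from its binder. The connectives $\to$ and $\leftrightarrow$ are abbreviations. A formula is \emph{closed} if it has no free variable.

A \emph{Kripke structure} $\K$ consists of a set $S$ of states, a transition relation $\to$ in which every state has a successor, and a labelling of the states with propositions. A \emph{valuation} $\eta$ maps variables to subsets of $S$, and the value $\sem{\psi}_\eta\subseteq S$ of a formula is defined as usual~\cite{BW}. We omit $\eta$ for closed formulas and name the structure in the subscript when needed. A closed formula is \emph{valid} if it holds at every state of every structure, and \emph{satisfiable} if its negation is not valid.

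Let $R(s)$ be the set of states reachable from $s$ in zero or more steps. Truth at $s$ depends only on the restriction of $\K$ to $R(s)$. The formula $\AG\psi:=\nu Z.(\psi\wedge\Box Z)$ holds at $s$ iff $\psi$ holds throughout $R(s)$.

The least and greatest fixpoints $\mu F$ and $\nu F$ of a monotone map $F$ on $\mathcal P(S)$ are the limits of the transfinite iterations of $F$ from $\emptyset$ and from $S$. Moreover, $F(U)\subseteq U$ implies $\mu F\subseteq U$, and $U\subseteq F(U)$ implies $U\subseteq\nu F$.

\subparagraph{The contextual modal $\mu$-calculus.}
\emph{Contextual formulas} may also use the construct $c[\psi]$, where $c$ is a context variable and $\psi$ is a contextual formula.\footnote{The grammar in~\cite{ER} negates only propositions, but its examples apply $\to$ and $\leftrightarrow$ to contextual formulas. Our syntax covers both.} A \emph{context} is a closed ordinary formula in which the hole $\hole$ may occur as an extra atom, always under an even number of negations. An \emph{instantiation} $\sigma$ maps context variables to contexts. The ordinary formula $\sigma(\varphi)$ arises by replacing each $c[\psi]$, innermost first, by $\sigma(c)$ with the argument in its holes. Bound variables are renamed to avoid capture.

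\begin{definition}[validity and satisfiability]
A closed contextual formula $\varphi$ is \emph{valid} if $\sigma(\varphi)$ is valid for all $\sigma$. It is \emph{satisfiable} if $\sigma(\varphi)$ is satisfiable for some $\sigma$, that is, if $\neg\varphi$ is not valid.
\end{definition}

From now on $\varphi$ denotes a closed contextual formula. An \emph{interpretation} $f$ on $\K$ gives a monotone map $f_c\colon\mathcal P(S)\to\mathcal P(S)$ for each context variable $c$. We evaluate contextual formulas under $f$ by adding the clause $\sem{c[\psi]}^f_\eta=f_c(\sem{\psi}^f_\eta)$.

An instantiation $\sigma$ \emph{induces} an interpretation $f$ on $\K$: the set $f_c(U)$ is the value of $\sigma(c)$ when the hole is true exactly on $U$. Since the semantics is compositional, $\sem{\sigma(\psi)}_\eta=\sem{\psi}^f_\eta$. Since the hole occurs positively and truth at $s$ depends only on $R(s)$, an induced interpretation is \emph{local}:
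\begin{equation}\label{eq:local}
\text{if } s\in f_c(U) \text{ and } U\cap R(s)\subseteq A, \text{ then } s\in f_c(A).
\end{equation}

\section{Validity of formulas with closed arguments}\label{sec:closed}

We begin with the easy case, in which $\psi$ is closed for every subformula $c[\psi]$ of $\varphi$. Context variables may still be nested. Let $\CSub(\varphi)$ be the set of these subformulas, and take a fresh proposition $p_{c[\psi]}$ for each. For a subformula $\chi$ of $\varphi$, let $\chi^d$ be $\chi$ with each outermost $c[\psi]$ replaced by $p_{c[\psi]}$. The constructions of~\cite{ER} are then $\kappa_\varphi$ and $\varphi_e:=\Pi_\varphi\to\varphi^d$, where
\begin{align*}
\kappa_\varphi(c)&:=\bigwedge_{c[\vartheta]\in\CSub(\varphi)}\big(\AG(\hole\to\vartheta^d)\to p_{c[\vartheta]}\big),\\
\Pi_\varphi&:=\bigwedge_{c[\psi],\,c[\vartheta]\in\CSub(\varphi)}\AG\big(\AG(\psi^d\to\vartheta^d)\to(p_{c[\psi]}\to p_{c[\vartheta]})\big).
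\end{align*}
The two calculations below appear in~\cite{ER} in the proof of the propositional reduction. Arranged in a cycle, they prove both constructions correct at once.

\begin{theorem}\label{thm:closed}
If all arguments in $\varphi$ are closed, then the following are equivalent: \textup{(a)}~$\varphi$ is valid, \textup{(b)}~$\kappa_\varphi(\varphi)$ is valid, \textup{(c)}~$\varphi_e$ is valid. Likewise, $\varphi$, $\kappa_\varphi(\varphi)$ and $\Pi_\varphi\wedge\varphi^d$ are equisatisfiable.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) holds by definition.

(b)$\Rightarrow$(c). Let $s$ satisfy $\Pi_\varphi$, and restrict the structure to $R(s)$. For $c[\psi]\in\CSub(\varphi)$, fill the holes of $\kappa_\varphi(c)$ with $\psi^d$. The conjunct for $\vartheta=\psi$ is equivalent to $p_{c[\psi]}$, and by $\Pi_\varphi$ it implies the other conjuncts at every state. So the filled context has the same value as $p_{c[\psi]}$. Applying this innermost first shows that $\kappa_\varphi(\varphi)$ has the same value as $\varphi^d$. Hence $s$ satisfies $\varphi^d$.

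(c)$\Rightarrow$(a). Given $\sigma$ and $\K$, obtain $\K'$ by making each $p_{c[\psi]}$ true exactly on $\sem{\sigma(c[\psi])}_\K$. This set does not depend on a valuation, because $\psi$ is closed. Hence $\chi^d$ has the same value in $\K'$ as $\sigma(\chi)$ has in $\K$, for every subformula $\chi$ and every valuation. Each clause of $\Pi_\varphi$ is now an instance of~\eqref{eq:local}. So $\varphi^d$ holds everywhere in $\K'$, and $\sigma(\varphi)$ holds everywhere in $\K$.

For satisfiability, apply the equivalence to $\neg\varphi$.
\end{proof}

\begin{corollary}\label{cor:logics}
Theorem~\ref{thm:closed} holds for all contextual formulas of CTL, LTL and propositional logic, with contexts taken from the same logic. Here $\AG\psi$ is read as $\mathbf G\,\psi$ in LTL and as $\psi$ in propositional logic. In each logic, contextual and ordinary validity are polynomially equivalent, and so are the satisfiability problems.
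\end{corollary}

\begin{proof}
These logics have no fixpoint variables, and their contexts satisfy~\eqref{eq:local}. The proof above only relabels a structure or restricts it to some $R(s)$. It therefore applies unchanged to all structures for CTL, to infinite words for LTL, and to one-state structures for propositional logic. The formula $\varphi_e$ is computable in polynomial time.
\end{proof}

For arguments with free variables, the canonical context of~\cite[Section 4.2]{ER} uses a closed formula $\vartheta^*$ in place of $\vartheta^d$. It is obtained by replacing each free variable by the decontextualized fixpoint formula that binds it.\footnote{At one point the appendix of~\cite{ER} takes these fixpoint formulas from $\sigma(\varphi)$ instead. The resulting context depends on $\sigma$, so it is not determined by $\varphi$.}

\begin{example}\label{ex:one}
Let $\varphi=\nu X.c[X]$ and $p=p_{c[X]}$. The context $\false$ shows that $\varphi$ is not valid. We have $X^*=\nu X.p\equiv p$, and so
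\[
\kappa_\varphi(\varphi)\equiv\nu X.\big(\AG(X\to p)\to p\big).
\]
For $X=\true$ the body becomes $(\AG p)\to p$, which holds everywhere. Hence $\kappa_\varphi(\varphi)$ is valid.
\end{example}

The argument in~\cite{ER} makes $\kappa_\varphi(c)$ agree with $\sigma(c)$ at the final value of $X$. That value then remains a fixpoint, but it need not remain the greatest one.

The reduction of~\cite[Section 4.3]{ER} has a similar defect. It replaces a free variable $X$ of an argument by a proposition $p_X$, and adds a premise equating $p_X$ with the decontextualized fixpoint formula.

\begin{example}\label{ex:two}
The formula $\varphi=(\mu X.c[X])\to(\nu Y.c[Y])$ is valid. The added premises are equivalent to $\AG(p_X\leftrightarrow p_{c[X]})$ and $\AG(p_Y\leftrightarrow p_{c[Y]})$, and they imply all the other premises. The conclusion is equivalent to $p_{c[X]}\to p_{c[Y]}$. So $\varphi_e$ fails in the one-state structure where exactly $p_X$ and $p_{c[X]}$ hold.
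\end{example}

\section{Validity of contextual $\mu$-calculus formulas}\label{sec:mu}

We now allow arbitrary arguments. We first determine on which sets a context has to be imitated, and then give a context that imitates it there.

\subsection{Chains of arguments}

Order sets by inclusion and valuations by pointwise inclusion. By a \emph{chain} we mean a family in which every nonempty subfamily has a greatest member. Equivalently, it can be listed as a descending, possibly transfinite, sequence. The image of a chain under a monotone map is a chain.

With the dual construct $\bar c[\psi]:=\neg c[\neg\psi]$, all negations in $\varphi$ can be pushed down to the propositions. This \emph{negation normal form} has the same value under every interpretation and the same occurrences of context variables, some of them now barred. Its subformulas are monotone in the valuation.

\begin{lemma}[chain lemma]\label{lem:chain}
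Let $f$ be an interpretation on $\K$, let $\chi$ be a contextual formula in negation normal form, and let $E$ be a chain of valuations. One can attach a chain of subsets of $S$ to each occurrence of a context variable in $\chi$ so that the following holds. If an interpretation $g$ satisfies
\begin{enumerate}
\item[\textup{(i)}] $g_c(U)\supseteq f_c(U)$ for all $c$ and $U$, and
\item[\textup{(ii)}] $g_c(A)\subseteq f_c(A)$ whenever $A$ lies in a chain attached to an occurrence of $c$,
\end{enumerate}
then $\sem{\chi}^g_\eta\subseteq\sem{\chi}^f_\eta$ for all $\eta\in E$.
\end{lemma}

\begin{proof}
We use induction on $\chi$, for all $E$ simultaneously. Constants, literals and variables are trivial. For $\wedge,\vee,\Diamond,\Box$, apply the induction hypothesis to the operands and $E$, and use monotonicity. The same works for $\bar c[\psi]$, with the empty chain attached to this occurrence, because (i) makes the dual of $g_c$ pointwise contained in the dual of $f_c$.

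For $\chi=c[\psi]$, apply the induction hypothesis to $\psi$ and $E$, and attach the chain $\{\sem{\psi}^f_\eta\mid\eta\in E\}$ to this occurrence. Then $g_c(\sem{\psi}^g_\eta)\subseteq g_c(\sem{\psi}^f_\eta)\subseteq f_c(\sem{\psi}^f_\eta)$.

For a fixpoint formula with variable $X$ and body $\psi$, put
\[
F_\eta(U):=\sem{\psi}^f_{\eta[X/U]},\qquad G_\eta(U):=\sem{\psi}^g_{\eta[X/U]}.
\]
Both are monotone in $\eta$ and in $U$.

For $\chi=\mu X.\psi$, apply the induction hypothesis to $\psi$ and the chain $\{\eta[X/\mu F_\eta]\mid\eta\in E\}$. It gives $G_\eta(\mu F_\eta)\subseteq F_\eta(\mu F_\eta)=\mu F_\eta$, so $\mu G_\eta\subseteq\mu F_\eta$.

For $\chi=\nu X.\psi$, run the following iteration, which does not involve $g$. Start with $U:=S$ and go through the valuations $\theta\in E$ in descending order. In the round of $\theta$, repeat the step $U:=U\cap F_\theta(U)$ until a step changes nothing. Take intersections at limit stages, and never reset $U$. Since $\theta$ and $U$ only decrease, the valuations $\theta[X/U]$ used in the steps form a chain. Apply the induction hypothesis to $\psi$ and this chain. It gives $G_\theta(U)\subseteq F_\theta(U)$ at every step.

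Fix $\eta\in E$. The inclusion $\nu G_\eta\subseteq U$ holds initially and is preserved at limits. It is also preserved by every step with $\theta\geq\eta$, because
\[
\nu G_\eta=G_\eta(\nu G_\eta)\subseteq G_\theta(U)\subseteq F_\theta(U).
\]
So it holds at the end of the round of $\eta$. At that point $U\subseteq F_\eta(U)$, and hence $\nu G_\eta\subseteq U\subseteq\nu F_\eta$.
\end{proof}

\subsection{Canonical instantiation}

\begin{definition}[canonical instantiation]
Number the occurrences of context variables in $\varphi$ from $1$ to $n$, and let $c_i$ be the variable at occurrence $i$. Take fresh propositions $e$, $q_0$, and $p_i,q_i,r_i$ for $1\le i\le n$. Define
\[
\can(c):=\bigwedge_{i\,:\,c_i=c}\big(p_i\vee(r_i\wedge\hole)\vee\Diamond(q_i\wedge W)\big),
\qquad
W:=\mu Z.\big((e\wedge\hole)\vee\Diamond(q_0\wedge Z)\big).
\]
\end{definition}

We will pass between structures with the following routine lemma. In it, $\Diamond U$ is the set of states with a successor in $U$.

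\begin{lemma}[transfer]\label{lem:transfer}
Let $g,g'$ be interpretations on $\K,\K'$, and let $\pi\colon S'\to S$ be a map between their state sets. Suppose that
\[
\sem{p}_{\K'}=\pi^{-1}(\sem{p}_\K),\qquad
\Diamond\pi^{-1}(U)=\pi^{-1}(\Diamond U),\qquad
g'_c(\pi^{-1}(U))=\pi^{-1}(g_c(U))
\]
for all $p$ and $c$ occurring in $\varphi$ and all $U\subseteq S$. Then $\sem{\varphi}^{g'}_{\K'}=\pi^{-1}(\sem{\varphi}^g_\K)$.
\end{lemma}

\begin{proof}
We show $\sem{\chi}^{g'}_{\pi^{-1}\circ\eta}=\pi^{-1}(\sem{\chi}^g_\eta)$ for all $\eta$ by induction on the subformula $\chi$. The map $\pi^{-1}$ preserves complements and arbitrary unions and intersections. Together with the assumptions, this settles all cases except fixpoints. For a fixpoint, it shows with the induction hypothesis that $\pi^{-1}$ maps each stage of the iteration in $\K$ to the same stage in $\K'$.
\end{proof}

\begin{theorem}\label{thm:main}
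A closed contextual formula $\varphi$ of the $\mu$-calculus is valid (satisfiable) iff the ordinary formula $\can(\varphi)$ is valid (satisfiable).
\end{theorem}

\begin{proof}
Since $\varphi$ and $\neg\varphi$ have the same canonical instantiation, it suffices to treat validity. One direction holds by definition. For the other, let $\can(\varphi)$ be valid, and let $f$ be the interpretation induced by an instantiation $\sigma$ on a structure $\K$. We must show $\sem{\varphi}^f=S$.

\emph{Step 1: replace $f$ by a simpler interpretation $g$.}
Apply Lemma~\ref{lem:chain} to the negation normal form of $\varphi$ and a single valuation. Let $\mathcal A_i$ be the chain attached to occurrence $i$, and let $P_i$ be the set of states that lie in $f_{c_i}(A)$ for all $A\in\mathcal A_i$. For $s\notin P_i$, let $A_i(s)$ be the greatest $A\in\mathcal A_i$ with $s\notin f_{c_i}(A)$. For $s\in P_i$, put $A_i(s):=\emptyset$. Define monotone maps $g_c$ by
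\begin{equation}\label{eq:g}
s\in g_c(U)\iff\text{for all $i$ with $c_i=c$:}\quad s\in P_i\ \text{ or }\ U\cap R(s)\not\subseteq A_i(s).
\end{equation}
If $s\notin g_c(U)$, then some $i$ satisfies $s\notin f_c(A_i(s))$ and $U\cap R(s)\subseteq A_i(s)$, so $s\notin f_c(U)$ by~\eqref{eq:local}. This is condition~(i). If $A\in\mathcal A_i$ and $s\notin f_{c_i}(A)$, then $s\notin P_i$ and $A\subseteq A_i(s)$, so $s\notin g_{c_i}(A)$. This is condition~(ii). Hence $\sem{\varphi}^g\subseteq\sem{\varphi}^f$.

\emph{Step 2: realize $g$ by the canonical context.}
Let $\K'$ have the states $(s,A,j)$ with $s\in S$, $A\subseteq S$ and $0\le j\le n$. Each transition $s\to t$ of $\K$ gives rise to the transitions
\[
(s,A,j)\to(t,A,0)\qquad\text{and}\qquad(s,A,j)\to(t,A_i(s),i)\quad(1\le i\le n).
\]
Thus a step either keeps the stored set or loads one of the sets $A_i(s)$. At $(s,A,j)$ we let
\[
q_k\text{ hold iff }k=j,\qquad e\text{ iff }s\notin A,\qquad p_i\text{ iff }s\in P_i,\qquad r_i\text{ iff }s\notin A_i(s).
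\]
All other propositions are as at $s$. The surjection $\pi(s,A,j):=s$ satisfies the first two assumptions of Lemma~\ref{lem:transfer}.

For the third, let $g'$ be induced by $\can$ on $\K'$, and let the hole be true on $\pi^{-1}(U)$. At $(s,A,j)$:
\begin{itemize}
\item $W$ holds iff $R(s)$ meets $U\setminus A$, because the successors labelled $q_0$ are exactly the states $(t,A,0)$ with $s\to t$;
\item hence $\Diamond(q_i\wedge W)$ holds iff $U\setminus A_i(s)$ is reachable from $s$ in at least one step;
\item $r_i\wedge\hole$ holds iff $s$ itself lies in $U\setminus A_i(s)$.
\end{itemize}
So conjunct $i$ of $\can(c)$ expresses condition $i$ of~\eqref{eq:g}, and $g'_c(\pi^{-1}(U))=\pi^{-1}(g_c(U))$. Lemma~\ref{lem:transfer} and Step~1 give
\[
\sem{\can(\varphi)}_{\K'}=\pi^{-1}(\sem{\varphi}^g)\subseteq\pi^{-1}(\sem{\varphi}^f).
\]
The left side contains every state of $\K'$ and $\pi$ is onto, so $\sem{\varphi}^f=S$.
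\end{proof}

\subsection{A polynomial reduction}

The formula $\can(\varphi)$ has only $O(|\varphi|^2)$ distinct subformulas. If equal subformulas are shared, Theorem~\ref{thm:main} is therefore already a polynomial reduction. Written out, the formula can be exponentially long, because $\can(c)$ has several holes. To get by with one hole, we split each state into an entry and an exit. A single fixpoint variable can then compute $W$ at the entries and $\can(c)$ at the exits.

\begin{definition}[equivalid formula]
Take a fresh proposition $m$ to mark the exits, and put
\begin{align*}
B_c(h):={}&\Big(m\wedge\bigwedge_{i\,:\,c_i=c}\big(p_i\vee(r_i\wedge h)\vee\Diamond(q_i\wedge Z)\big)\Big)
\vee\Big(\neg m\wedge\big((e\wedge h)\vee\Diamond\Diamond(q_0\wedge Z)\big)\Big),\\
H:={}&\mu Y.\big((m\wedge\hole)\vee(\neg m\wedge\Diamond Y)\big),\\
\lambda(c):={}&\mu Z.\big(B_c(\false)\vee(H\wedge B_c(\true))\big).
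\end{align*}
Let $\varphi^{(2)}$ be $\varphi$ with every $\Diamond$ and $\Box$ doubled, and define
\[
\hat\varphi_e:=\Big(\neg m\wedge\AG\big((m\to\Box\neg m)\wedge(\neg m\to\Box m)\big)\Big)\to\Box\,\lambda(\varphi^{(2)}).
\]
\end{definition}

The context $\lambda(c)$ has $O(n)$ symbols and one hole, so $\hat\varphi_e$ has $O(|\varphi|^2)$ symbols. Since $h$ occurs in $B_c(h)$ only under $\wedge$ and $\vee$, the context $\lambda(c)$ is equivalent to $\mu Z.B_c(H)$.

\begin{theorem}\label{thm:poly}
A closed contextual formula $\varphi$ of the $\mu$-calculus is valid iff $\hat\varphi_e$ is valid.
\end{theorem}

\begin{proof}
Call a state an \emph{exit} if it satisfies $m$, and an \emph{entry} otherwise. Call a structure $\M$ \emph{alternating} if every transition changes the value of $m$. For such an $\M$, let $\M'$ have as states the pairs $(y,x)$ where $y$ is an entry and $y\to x$. Put $(y,x)\to(y',x')$ iff $x\to y'$. The pair $(y,x)$ takes the propositions $e,q_0,\dots,q_n$ from $y$ and all others from $x$. We claim that
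\begin{equation}\label{eq:split}
(y,x)\text{ satisfies }\can(\varphi)\text{ in }\M'\iff x\text{ satisfies }\lambda(\varphi^{(2)})\text{ in }\M.
\end{equation}
We apply Lemma~\ref{lem:transfer} with $\pi(y,x):=x$. Its structure $\K'$ is $\M'$, with $g'$ induced by $\can$. Its structure $\K$ is $\M$ with the two-step transition relation, and $g$ is the interpretation induced by $\lambda$ on $\M$. The first two assumptions are immediate.

For the third, let the hole be true on $U$ in $\M$ and on $\pi^{-1}(U)$ in $\M'$. Then $H$ holds at the exits in $U$ and at the entries with a successor in $U$. At an entry, $B_c(H)$ refers to $Z$ only at entries. So an entry $y_0$ satisfies $\mu Z.B_c(H)$ iff there is a path $y_0x_0\cdots y_kx_k$ with $q_0$ true at $y_1,\dots,y_k$, with $e$ true at $y_k$, and with $x_k\in U$. This says that $W$ holds at some pair $(y_0,x_0)$. Therefore $\Diamond(q_i\wedge\lambda(c))$ holds at $x$ iff $\Diamond(q_i\wedge W)$ holds at $(y,x)$. Unfolding $\mu Z.B_c(H)$ once at the exit $x$ now shows that $\lambda(c)$ holds at $x$ iff $\can(c)$ holds at $(y,x)$. This proves~\eqref{eq:split}.

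The premise of $\hat\varphi_e$ holds at $y$ iff $y$ is an entry and the restriction to $R(y)$ is alternating. By~\eqref{eq:split}, $\hat\varphi_e$ is thus valid iff $\can(\varphi)$ holds everywhere in every $\M'$. Apart from the label $m$, every Kripke structure is isomorphic to some $\M'$. Indeed, split each state $s$ into an entry $s^-$ and an exit $s^+$, both labelled like $s$, with $s^-\to s^+$, and with $s^+\to t^-$ whenever $s\to t$. So $\hat\varphi_e$ is valid iff $\can(\varphi)$ is valid, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}
Validity and satisfiability of contextual $\mu$-calculus formulas are \textsc{exptime}-complete.
\end{corollary}

\begin{proof}
Both problems are \textsc{exptime}-complete for ordinary formulas~\cite{BW}, which are a special case. Theorem~\ref{thm:poly}, applied to $\varphi$ or to $\neg\varphi$, gives the upper bounds.
\end{proof}

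\section{Conclusions}\label{sec:concl}

Every contextual formula of the $\mu$-calculus has a canonical context and a polynomial reduction to ordinary validity, as Esparza and Rubio announced. Their constructions are correct when each argument denotes one fixed set of states. In particular, their theorems for propositional logic, CTL and LTL, on which their experiments rest, are unaffected by the counterexamples. When a fixpoint variable passes through a context, the one set becomes a chain of sets, and the context $\can$ handles this case as well.

\end{document}
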